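\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Haar measure and Norbury's class in the stable ribbon graph complex.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fundamental class of $\Mb_{g,n}$ is represented by the sum of trivalent ribbon graphs, which are the Feynman graphs of Kontsevich's matrix integral. We prove the corresponding statement for Norbury's class $\Theta_{g,n}$ and the Br\'ezin--Gross--Witten unitary integral. In the homology of Kontsevich's compactification, $\Theta_{g,n}$ is a sum of stable ribbon graphs all of whose vertices are nodes. The coefficients are explicit positive rational numbers, read off from the Haar measure of the unitary group. We give such a formula for every Kazarian--Norbury class. The main tool is Barannikov's family of cocycles attached to the odd matrix algebra $Q(N)$.
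\end{abstract}

\maketitle

\section*{Introduction}

Kontsevich's proof of Witten's conjecture \cite{K} rests on a geometric fact: the Feynman graphs of the matrix Airy integral are the top cells of the moduli space of curves. Barannikov \cite{B} extended the resulting identity from the top degree to all degrees. He attached a cocycle of the stable ribbon graph complex to an associative superalgebra with an odd scalar product and an odd derivation $I$, where $I^2$ need not vanish. For the algebra $Q(N)$ and $I=[\Lambda,\cdot]$ this cocycle represents the products of $\psi$-classes.

There is a companion to Witten's conjecture in which the Airy integral is replaced by the unitary integral of Br\'ezin, Gross and Witten \cite{BG,GW}. The fundamental class is then replaced by Norbury's class $\Theta_{g,n}\in H^{2(2g-2+n)}(\Mb_{g,n})$ \cite{N}, which governs the volumes of moduli spaces of super Riemann surfaces \cite{SW}. The equality of generating functions was proved in \cite{CGG} by means of cohomological field theories and topological recursion. That proof gives no geometric meaning to the graphs of the unitary integral, and to our knowledge no cycle of ribbon graphs representing $\Theta_{g,n}$ was known. This paper constructs one.

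\subsection{A formula for $\Theta_{g,n}$.}
Let $\alpha:\Mb_{g,n}\to\Mb'_{g,n}$ be the projection to Kontsevich's compactification, and put
\begin{equation}\label{eq:w}
c_j=\frac1{8^j}\binom{2j}{j},\qquad
w(0;2i+1,2j+1)=\frac{(2i+1)(2j+1)}{4(i+j+1)}\,c_ic_j .
\end{equation}
We prove that for $n\ge1$
\begin{equation}\label{eq:theta}
\alpha_*\big(\Theta_{g,n}\cap[\Mb_{g,n}]\big)=
\Big[\sum_{G}\frac{[G]}{|\Aut G|}\prod_{v\in Vert(G)}w(0;a_v,b_v)\Big].
\end{equation}
The sum is over the stable ribbon graphs of genus $g$ with $n$ numbered faces in which every vertex $v$ is a \emph{node} joining two cycles of \emph{odd} lengths $a_v,b_v$. Up to normalization, the numbers \eqref{eq:w} are the Taylor coefficients of the logarithm of the Haar density in the chart $X=2\sin(\theta/2)$, $U=e^{i\theta}$. So the graphs in \eqref{eq:theta} are exactly the Feynman graphs of the unitary integral.

Formula \eqref{eq:theta} is one case of Theorem \ref{thm:main}, which treats all the Kazarian--Norbury classes $K_d\in H^{2d}(\Mb_{g,n})$. These are defined by
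\begin{equation}\label{eq:K}
\sum_{d\ge0}K_d=\exp\Big(\sum_{k\ge1}\sigma_k\kappa_k\Big),\qquad
\exp\Big(-\sum_{k\ge1}\sigma_kz^k\Big)=\sum_{k\ge0}(-1)^k(2k+1)!!\,z^k .
\end{equation}
The equality $K_{2g-2+n}=\Theta_{g,n}$ was conjectured in \cite{KN} and proved in \cite{CGG}. It is the only property of $\Theta_{g,n}$ that we use. For general $d$ the graphs have, besides nodes, exactly $2(2g-2+n-d)$ ordinary vertices, and a vertex of valence $2j+3$ has weight $c_j$. Our identities hold in the homology of $\Mb'_{g,n}$. We do not lift the cycles to $\Mb_{g,n}$.

\subsection{Outline of the method.}
Call a chain \emph{local} if the coefficient of a graph is a product of weights of its vertices, with the same weights for all $g$ and $n$. We first show that $\alpha_*(K_d\cap[\Mb_{g,n}])$ is represented by a local chain, without computing its weights. The signs are controlled by the odd trace of $Q(1)$, which also cancels all graphs having a cycle of even length.

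We then use the $Q(N)$ cocycles as test cochains. Their values on a local chain assemble into a Gaussian matrix integral, and we show that this integral, known for all $N$, determines the weights. An identity between matrix integrals therefore yields an identity between chains. The identity we need follows from a differential equation satisfied by both sides.

\subsection{Relation to earlier work.}
The idea that identities between matrix integrals should lift to moduli space is due to Arbarello and Cornalba \cite{AC}, who started from the theorem of Di Francesco, Itzykson and Zuber \cite{DFIZ}. Igusa, Kleber and Mondello \cite{Ig,IK,Mo} related the Witten--Kontsevich cycles to $\kappa$-classes on the open moduli space, by recursive formulas. Mondello also found the boundary term for a single $\kappa$-class, and the contraction of auxiliary faces in section \ref{sec:local} is his method. The class $\Theta_{g,n}$ is out of reach of the results on the open moduli space, since the cycle \eqref{eq:theta} lies entirely in the boundary.

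The Virasoro equations of section \ref{sec:vir} appear in \cite{KN}. The passage from matrix integrals to Virasoro equations goes back to \cite{GN,K}, and numerical identities close to Proposition \ref{prop:unitary} are known for the generalized Br\'ezin--Gross--Witten model \cite{Al,YZ}. We include these computations to fix all constants. The new result is the identity between homology classes.

\subsection*{Plan of the paper}
Section 1 recalls the stable ribbon graph complex. In section 2 we show that the $Q(N)$ cocycles separate local chains. Section 3 deals with orientations, and section 4 proves that exponentials of $\kappa$-classes are local. In sections 5--6 we derive the same differential equation for the intersection numbers of the $K_d$ and for a unitary integral. The main theorem and some examples are in section 7.

\subsection*{Notations.}
Throughout, $n\ge1$ and $2g-2+n>0$. The $\kappa$-classes are those of \cite{AC}. Homology is taken with real coefficients; an equality of rational classes may be checked there. We write $\Lambda=\mathrm{diag}(\lambda_1,\dots,\lambda_N)$ with $\lambda_i>0$, and $\partial_i=\partial/\partial\lambda_i$. The bracket $\langle\,\cdot\,\rangle_\Lambda$ is the average over Hermitian $N\times N$ matrices $X$ for the probability measure proportional to $e^{-\frac12\Tr\Lambda X^2}dX$. It is applied termwise to power series.

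\section{The stable ribbon graph complex.}

A \emph{stable ribbon graph} $G$ consists of a finite set of flags, a free involution on it whose orbits are the edges, a permutation whose orbits are the \emph{cycles}, a partition of the set of cycles into vertices, and an integer $\gamma_v\ge0$ for each vertex $v$. A vertex with cycles of lengths $k_1,\dots,k_b$ has \emph{type} $(\gamma_v;k_1,\dots,k_b)$. The graph is connected, and the types $(0;1)$ and $(0;2)$ are excluded. A vertex of type $(0;k)$ is \emph{ordinary}, and one of type $(0;k_1,k_2)$ is a \emph{node}. The graph is \emph{odd} if all its cycles have odd length. The number of cycles is denoted by $c(G)$.

Separating the cycles at every vertex gives a usual ribbon graph, possibly disconnected. Its boundary components are the \emph{faces} of $G$, and they are numbered by $P=\{1,\dots,n\}$. The genus $g$ is defined by
\begin{equation}\label{eq:genus}
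2g-2+n=|Edge(G)|+\sum_v(2\gamma_v+b_v-2).
\end{equation}
The \emph{codimension} of a vertex is
\[
\delta(v)=\tfrac12\big(k_1+\dots+k_b+3(2\gamma_v+b-2)\big).
\]
For an odd graph this is an integer. It is zero for the type $(0;3)$ and positive otherwise. By \eqref{eq:genus},
\begin{equation}\label{eq:dim}
|Edge(G)|-n=2\Big(3g-3+n-\sum_v\delta(v)\Big).
\end{equation}

Give the edges lengths $l_e>0$. If the successive sides of the face $i$ have lengths $l_1,\dots,l_k$, put
\[
p_i=\sum_al_a,\qquad \Omega_i=\sum_{a<b}dl_a\wedge dl_b,\qquad
\omega_i=\sum_{a<b}d(l_a/p_i)\wedge d(l_b/p_i).
\]
Modulo $dp_i$, the form $\Omega_i$ does not depend on the first side and equals $p_i^2\omega_i$. We use three facts from \cite{K}; see also \cite{Lo,Mo,Zv}.

(a) Strebel differentials identify the space $\X_{g,n}$ of metric stable ribbon graphs with $\Mb'_{g,n}\times\R^n_{>0}$, the second projection being $(p_1,\dots,p_n)$. Hence $H_j(\Mb'_{g,n})$ is the Borel--Moore homology of $\X_{g,n}$ in degree $j+n$. It is computed by the cells $\R_{>0}^{Edge(G)}/\Aut G$.

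(b) The cellwise form $\omega_i$ represents $\psi_i$.

(c) For an odd graph $G$,
\begin{equation}\label{eq:vol}
\Big(\prod_{i=1}^n dp_i\wedge e^{\Omega_i/2}\Big)_{\rm top}=\pm\,2^{c(G)/2}\prod_e dl_e .
\end{equation}
This is the formula of \cite[Appendix C]{K}, applied to each component of the separated graph. We orient the orthant $\R_{>0}^{Edge(G)}$ by the left side of \eqref{eq:vol} and denote the resulting chain in $\X_{g,n}$ by $[G]$. The class $\alpha_*[\Mb_{g,n}]$ is represented by the sum of $[G]/|\Aut G|$ over trivalent ribbon graphs.

\begin{definition}
A \emph{weight system} $W$ assigns a real number to each allowed vertex type with odd cycle lengths, with $W(0;3)=1$. Its \emph{local chains} are
\[
C^d_{g,n}(W)=\sum_G\frac{[G]}{|\Aut G|}\prod_{v}W(v),
\]
where $G$ runs over the odd graphs of genus $g$ with $n$ faces and $\sum_v\delta(v)=d$.
\end{definition}

\section{The $Q(N)$ cocycles separate local chains.}

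Barannikov's cocycle for $(Q(N),[\Lambda,\cdot])$ is supported on odd graphs. In our normalization its value on a graph whose faces carry the eigenvalues $\lambda_1,\dots,\lambda_n$ is
\[
\widehat Z([G])(\lambda_1,\dots,\lambda_n)=2^{c(G)/2}\prod_{e}\frac1{\lambda_{i(e)}+\lambda_{j(e)}},
\]
where $i(e)$ and $j(e)$ are the faces on the two sides of $e$.

\begin{proposition}[\cite{B,K}]\label{prop:pair}
Let $C$ be a cycle of odd graphs representing $\alpha_*(x\cap[\Mb_{g,n}])$. Then
\[
\widehat Z(C)=\sum_{d_1,\dots,d_n}\int_{\Mb_{g,n}}x\prod_{i=1}^n\frac{(2d_i-1)!!}{\lambda_i^{2d_i+1}}\,\psi_i^{d_i}.
\]
\end{proposition}
\begin{proof}
Integrate $\exp(\frac12\sum p_i^2\omega_i)\prod e^{-\lambda_ip_i}dp_i$ over $C$. By \eqref{eq:vol} the result is the left side. Integrating first at fixed perimeters and using (b) gives the right side.
\end{proof}

To a weight system $W$ attach the series
\[
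F_W(X)=\sum_{\gamma\ge0,\ b\ge1}\frac1{b!}\sum_{k_1,\dots,k_b\ \rm odd}
\varepsilon^{\delta}\,W(\gamma;k_1,\dots,k_b)\prod_{a=1}^b\frac{2^{(1-k_a)/2}}{k_a}\Tr X^{k_a},
\]
where $\delta$ is the codimension of the type and excluded types are omitted. Put $Z_W(\Lambda)=\langle e^{F_W}\rangle_\Lambda$. The propagator of the Gaussian measure is $2/(\lambda_i+\lambda_j)$, and the cycle lengths of a graph add up to $2|Edge(G)|$. So Wick's formula gives
\begin{equation}\label{eq:wick}
\log Z_W(\Lambda)=\sum_{g,n,d}\frac{\varepsilon^d}{n!}\sum_{i_1,\dots,i_n=1}^N
\widehat Z\big(C^d_{g,n}(W)\big)(\lambda_{i_1},\dots,\lambda_{i_n}).
\end{equation}
This does not require the chains $C^d_{g,n}(W)$ to be cycles.

\begin{proposition}\label{prop:sep}
If $Z_W=Z_{W'}$ for all $N$, then $W=W'$.
\end{proposition}
\begin{proof}
Suppose not, and let $d\ge1$ be the least codimension in which $W$ and $W'$ differ. Let $f(X)$ be the coefficient of $\varepsilon^d$ in $F_W-F_{W'}$. In a given codimension the lengths $k_a$ determine $\gamma$. Hence $f$ is a nonzero polynomial in the traces, and for large $N$ it is a nonzero function of $X$. The coefficient of $\varepsilon^d$ in $Z_W-Z_{W'}$ is $\langle f e^{\Tr X^3/6}\rangle_\Lambda$, so this series vanishes.

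Let $h$ be a homogeneous component of $fe^{\Tr X^3/6}$. By homogeneity in $\Lambda$ and unitary invariance, $\int h(X)e^{-\frac12\Tr\Lambda X^2}dX=0$ for every positive Hermitian $\Lambda$. This integral is the Laplace transform of the direct image of $h(X)\,dX$ under $X\mapsto X^2$. So the direct image is zero. The Jacobian of the squaring map at a matrix with eigenvalues $x_a$ is $\prod_{a,b}(x_a+x_b)$. Therefore
\[
\sum_{\epsilon\in\{\pm1\}^N}\frac{h(\epsilon_1x_1,\dots,\epsilon_Nx_N)}{\prod_{a,b}|\epsilon_ax_a+\epsilon_bx_b|}=0
\qquad\text{for }x_1>\dots>x_N>0 .
\]
Sum this over all components $h$; the series converges. The result is a linear relation among the $2^N$ functions $\exp(\sum_a\epsilon_ax_a^3/6)$ whose coefficients are nonzero rational functions. This is impossible.
\end{proof}

\section{Orientations and the odd trace of $Q(1)$.}\label{sec:or}

For a sequence of 1-forms $u_1,\dots,u_k$ put
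\[
\Phi(u_1,\dots,u_k)=\Big(\sum_au_a\Big)\exp\Big(\frac12\sum_{a<b}u_au_b\Big).
\]
This is the coefficient of $\xi$ in $\prod_a(1+\xi u_a)$, where $\xi$ is an odd generator with $\xi^2=-\frac12$. In other words it is an odd trace in the algebra $Q(1)$. It is cyclically invariant and satisfies
\begin{equation}\label{eq:merge}
\Phi(\dots,u,u',\dots)=\Phi(\dots,u+u',\dots)\,e^{uu'/2}.
\end{equation}

Let $G$ be a ribbon graph with cycles of arbitrary lengths. A \emph{corner} $c$ is the place where a face arrives at a cycle along a flag $h(c)$ and leaves along the next flag $h'(c)$. Attach to each corner an element $\zeta_c$ of degree one in an auxiliary exterior algebra. For each face $i$ let $\Phi_i(\zeta)$ be $\Phi$ of the cyclic sequence in which the forms $dl_e$ of its sides alternate with the $\zeta_c$ of its corners. Let $T(\zeta)$ be the coefficient of $\prod_edl_e$ in $\prod_i\Phi_i(\zeta)$. For an odd graph, $T(0)$ is the constant in \eqref{eq:vol}.

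Given elements $\chi_h$ of degree one attached to the flags, put $(\mathrm b\chi)_c=\chi_{h(c)}+\chi_{h'(c)}$.

\begin{lemma}
One has
\begin{equation}\label{eq:ward}
T(\zeta+\mathrm b\chi)=T(\zeta)\exp\Big(-\frac12\sum_c
\big(\chi_{h(c)}\zeta_c+\chi_{h(c)}\chi_{h'(c)}+\zeta_c\chi_{h'(c)}\big)\Big).
\end{equation}
\end{lemma}
\begin{proof}
Replace each $\zeta_c$ by the three successive entries $\chi_{h(c)},\zeta_c,\chi_{h'(c)}$. We compute the coefficient of $\prod dl_e$ in two ways. Merging these three entries by \eqref{eq:merge} gives $T(\zeta+\mathrm b\chi)$ divided by the exponential in \eqref{eq:ward}.

Alternatively, merge each $\chi$ with the adjacent side. The two sides of an edge $e$ with flags $h_1,h_2$ contain the blocks $(\chi_{h_1},dl_e,\chi_{h_2})$ and $(\chi_{h_2},dl_e,\chi_{h_1})$. These blocks are in opposite orders, so their exponential factors cancel. What remains is $\prod_i\Phi_i(\zeta)$ with $dl_e$ replaced by $dl_e+\chi_{h_1}+\chi_{h_2}$. This shift does not change the coefficient of $\prod dl_e$.
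\end{proof}

\begin{proposition}\label{prop:or}
\textup{(i)} If all cycles of $G$ are odd, then $T(\zeta)=T(0)\prod e^{B/2}$. The product is over the cycles, and $B$ is a quadratic expression in the $\zeta_c$ of that cycle, given by a formula depending only on its length.

\textup{(ii)} If a cycle has even length, then rotating its $\zeta_c$ by one step changes the sign of $T(\zeta)$.
\end{proposition}
\begin{proof}
On a cycle of odd length the map $\mathrm b$ is invertible. Writing $\zeta=\mathrm b\chi$ and applying \eqref{eq:ward} gives (i).

For (ii), let the cycle have flags $h_1,\dots,h_k$ with $k$ even, and let $\zeta_a$ be attached to the corner from $h_a$ to $h_{a+1}$. We may assume that the $\zeta_a$ are independent generators. Put $z=\sum_a(-1)^a\zeta_a$. Take $\chi_{h_a}=(-1)^a\mu$, with $\mu$ a new generator. Then $\mathrm b\chi=0$, and \eqref{eq:ward} gives $T(\zeta)\,\mu z=0$. So $T(\zeta)$ is divisible by $z$.

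Keep the forms at all other cycles fixed. Let $ze_a$ denote the assignment of $z$ to the $a$-th corner and of zero to the other corners of our cycle. Then $T(ze_a)$ is linear in $z$. We can write $\zeta=\mathrm b\chi+ze_k$. The rotated assignment is then $\zeta'=\mathrm b\chi'+ze_1$, where $\chi'$ is the rotation of $\chi$. Since $z^2=0$, formula \eqref{eq:ward} gives
\[
T(\zeta)=T(ze_k)\,E,\qquad T(\zeta')=T(ze_1)\,E,\qquad
E=\exp\Big(-\frac12\sum_a\chi_{h_a}\chi_{h_{a+1}}\Big).
\]
Finally, $ze_1+ze_k$ is the image under $\mathrm b$ of the assignment of $z$ to the flag $h_1$. Applying \eqref{eq:ward} once more, we get $T(ze_1)=T(-ze_k)=-T(ze_k)$.
\end{proof}

\section{Contraction of auxiliary faces.}\label{sec:local}

Let $S$ be a finite set of auxiliary labels, let $\pi:\Mb_{g,P\sqcup S}\to\Mb_{g,n}$ forget them, and fix integers $d_q\ge2$ for $q\in S$. In this section we represent the image under $\alpha\pi$ of $\prod_q\psi_q^{d_q}$ by a chain of graphs.

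\subsection{Faces of perimeter zero.}
Fact (a) extends to vanishing perimeters \cite{Lo}, \cite[\S\S1--2]{Mo}. There is a proper continuous map $\rho$ from $\Mb_{g,P\sqcup S}\times\R^P_{>0}\times\R^S_{\ge0}$ onto a space of metric stable ribbon graphs in which a label $q$ with $p_q=0$ marks a vertex. Marked vertices may have any type. The map $\rho$ contracts the components of the curve that carry no point of positive perimeter, and takes the Strebel graph of the others. Let $\rho_t$ be its restriction to the locus where $p_q=t$ for all $q\in S$. Let $\Y$ be the image of $\rho_0$, and let $\mathcal N_t$ be the image of $\rho_t$ for $t>0$.

Let $\Y^{st}\subset\Y$ consist of the graphs with no vertex of type $(0;1)$ or $(0;2)$. It is closed, since this condition is preserved by contraction of edges.

Forgetting $S$ does not define a map on all of $\Y$. Let $D\subset\Mb_{g,P\sqcup S}$ be the closed set of curves on which $\pi$ contracts a component carrying a point of $P$. Then $D\times\R^P_{>0}$ is a union of fibres of $\rho_0$, and outside it $\alpha\pi$ is constant on the fibres of $\rho_0$. So we obtain a continuous map
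\[
f:\Y'\longrightarrow\X_{g,n},\qquad f\rho_0=\alpha\pi\times\mathrm{id},
\]
on the open set $\Y'=\Y\setminus\rho_0(D\times\R^P_{>0})$.

A component contracted by $\pi$ and carrying a point of $P$ is a sphere with one face, so its graph is a tree. This tree has at least two leaves, and all but at most one of them are vertices of type $(0;1)$. Hence $\Y^{st}\subset\Y'$. On $\Y^{st}$ the Strebel differential has no pole at the forgotten points, so there $f$ simply erases the labels $S$.

\subsection{Clusters.}
Let $r$ be the map that contracts all edges adjacent to the faces in $S$. It is defined wherever $\min_{i\in P}p_i>\sum_{q\in S}p_q$, and takes values in $\Y$. It is continuous, linear on cells, and equal to the identity on $\Y$. It changes each $p_i$ by at most $\sum_qp_q$.

Let $\widetilde G$ be a trivalent graph in the domain of $r$. A \emph{cluster} is a connected component of the subgraph formed by the edges adjacent to faces in $S$, together with the remaining flags at its vertices, which we call \emph{legs}. The map $r$ turns each cluster into a vertex $v$ of the quotient graph $G$, marked by a nonempty subset $S_v\subset S$. Conversely, $\widetilde G$ is recovered from $G$ by choosing at each marked vertex $v$ a cluster whose legs are labelled by the flags of $v$. The set of possible choices depends only on the type of $v$ and on $S_v$. A cluster with labelled legs has no automorphisms.

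For a cluster $C$ let $\Delta_C$ be the polytope of its edge lengths with $p_q=t$ for all $q\in S_v$. The functions $p_q$ are linearly independent: a linear relation among perimeters has opposite coefficients on adjacent faces, and the faces in $P$ have coefficient zero. An Euler characteristic count shows that $C$ has $2\delta(v)+3|S_v|$ edges. Thus $\Delta_C$, if nonempty, has dimension
\begin{equation}\label{eq:cl}
\dim\Delta_C=2\delta(v)+2|S_v| .
\end{equation}

\begin{lemma}\label{lem:push}
The class $(\alpha\pi)_*\big(\prod_q\psi_q^{d_q}\cap[\Mb_{g,P\sqcup S}]\big)$ is represented by
\[
\sum_{G\ \rm odd}\frac{[G]}{|\Aut G|}\sum_{S=\bigsqcup_vS_v}\ \prod_v m\big(v;(d_q)_{q\in S_v}\big).
\]
Here $m(v;(d_q))$ depends only on the type of $v$ and on the listed exponents. It vanishes unless $\delta(v)=\sum_{q\in S_v}(d_q-1)$, and $m(v;\varnothing)=1$ for $v$ of type $(0;3)$.
\end{lemma}
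\begin{proof}
Put $\beta=\prod_q\omega_q^{d_q}$, a closed form on $\mathcal N_t$. The types $(0;1)$ and $(0;2)$ have $\delta<0$. For a cluster of such a type, the degree of $\prod_{q\in S_v}\omega_q^{d_q}$ exceeds the dimension \eqref{eq:cl}. Hence, on the domain of $r$, the form $\beta$ vanishes outside the closed set $r^{-1}(\Y^{st})$.

Let $\varphi\in H^*_c(\X_{g,n})$. Represent $f^*\varphi$ by a closed piecewise smooth form $\eta$ on $\Y'$ that vanishes when the perimeters lie outside a compact set. We work over a compact neighbourhood of this set in $\R^P_{>0}$. Choose a neighbourhood $O$ of $\rho_0^{-1}(\Y^{st})$ whose closure lies in $\rho_0^{-1}(\Y')$. By compactness, for small $t$ the set $O$ contains $(r\rho_t)^{-1}(\Y^{st})$, and the maps $r\rho_\tau$ with $0\le\tau\le t$ send $O$ into $\Y'$.

Thus $\beta$ represents $\prod\psi_q^{d_q}$ with support in $O$, and on $O$ the map $\alpha\pi\times\mathrm{id}=fr\rho_0$ is homotopic to $fr\rho_t$. The homotopy moves perimeters by at most $t|S|$, so it respects the support condition on $\varphi$. Therefore the value of $\varphi$ on our class is
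\begin{equation}\label{eq:int}
\int_{\mathcal N_t}r^*\eta\wedge\beta .
\end{equation}

This is a sum over trivalent graphs $\widetilde G$. The cell of $\widetilde G$ in $\mathcal N_t$ is $\R_{>0}^{Edge(G)}\times\prod_C\Delta_C$. The form $r^*\eta$ comes from the first factor, and $\omega_q$ comes from the polytope of the cluster containing $q$. It remains to compare orientations.

The cell is oriented by the top part of $\prod_{i\in P}(dp_i\,e^{\Omega_i/2})\prod_{q\in S}e^{\Omega_q/2}$. Each corner $c$ of $G$ corresponds to a path of cluster sides in $\widetilde G$, which is empty at an unmarked vertex. Let $\zeta_c$ be the differential of its length. Merging the sides of each such path by \eqref{eq:merge}, we can write the orientation form as the top part of
\begin{equation}\label{eq:orient}
\prod_{e\in Edge(G)}dl_e\cdot T(\zeta)\cdot\prod_Ce^{\Omega_C/2}.
\end{equation}
Here $T$ is computed for $G$. The constant 2-form $\Omega_C$ involves only the edges of $C$, and it does not depend on how the legs are labelled.

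Suppose that $G$ has a cycle of even length. It belongs to a marked vertex. Rotating by one step the labels of the legs on this cycle permutes the set of possible clusters at that vertex. This does not change the integrand, and by Proposition \ref{prop:or}(ii) it reverses the orientation \eqref{eq:orient}. So the total contribution of $G$ is zero.

Suppose that $G$ is odd. By Proposition \ref{prop:or}(i), the form \eqref{eq:orient} is the orientation form of $[G]$ times a product of even forms, one on each $\Delta_C$ and depending only on $C$. Their top parts orient the polytopes $\Delta_C$. For $S_v\neq\varnothing$ define
\[
m\big(v;(d_q)_{q\in S_v}\big)=\sum_C\int_{\Delta_C}\prod_{q\in S_v}\omega_q^{d_q},
\]
the sum being over the possible clusters at $v$. This number does not depend on $t$, and \eqref{eq:cl} gives the stated vanishing. Unmarked vertices are ordinary and trivalent, and they contribute $1$.

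Hence \eqref{eq:int} is the integral of $\eta$ over a chain of cells of $\Y^{st}$, whose image under $f$ is the chain in the statement. Applying the same computation to exact forms $\eta$, for which \eqref{eq:int} vanishes by Stokes' formula, shows that it is a cycle. Since $\varphi$ was arbitrary, the lemma follows.
\end{proof}

\begin{proposition}\label{prop:local}
There is a weight system $W^K$ such that, for all $g,n,d$, the chain $C^d_{g,n}(W^K)$ is a cycle representing $\alpha_*(K_d\cap[\Mb_{g,n}])$.
\end{proposition}
\begin{proof}
Put $\tau(z)=z-z\exp(-\sum_k\sigma_kz^k)=\sum_{k\ge2}(-1)^k(2k-1)!!\,z^k$. The standard formula for direct images of $\psi$-classes \cite{AC,KMZ} reads
\begin{equation}\label{eq:kmz}
\sum_dK_d=\sum_{j\ge0}\frac1{j!}\,\pi_*\big(\tau(\psi_{n+1})\cdots\tau(\psi_{n+j})\big).
\end{equation}
Extend $m$ multilinearly to power series in place of the monomials $z^{d_q}$, and put
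\[
W^K(v)=\sum_{j\ge0}\frac1{j!}\,m(v;\underbrace{\tau,\dots,\tau}_{j}).
\]
The sum is finite, and $W^K(0;3)=1$. Apply Lemma \ref{lem:push} to each term of \eqref{eq:kmz}. The sum over all distributions of the auxiliary labels among the vertices is then $\prod_vW^K(v)$.
\end{proof}

\section{The differential equation for the classes $K_d$.}\label{sec:vir}

Introduce the operators
\[
\mathcal A_i=\frac12\partial_i^2+\sum_{j\ne i}\frac{\lambda_j(\partial_i-\partial_j)}{\lambda_i^2-\lambda_j^2}+\frac1{8\lambda_i^2},\qquad
\mathcal B=-\sum_j\lambda_j^{-1}\partial_j+\frac12\Big(\sum_j\lambda_j^{-1}\Big)^2,
\]
and consider the system
\begin{equation}\label{eq:pde}
\big(\partial_i+\varepsilon\mathcal A_i+\lambda_i^{-2}(\mathcal A_i+\mathcal B)\big)Z=0,\qquad i=1,\dots,N.
\end{equation}

\begin{lemma}\label{lem:uniq}
The system \eqref{eq:pde} has at most one solution $Z=\sum_{k\ge0}Z_k$ in which $Z_0=1$ and $Z_k$ is homogeneous of degree $-k$ in $\Lambda$.
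\end{lemma}
\begin{proof}
Multiply by $\lambda_i$ and sum over $i$. By Euler's formula, this expresses $kZ_k$ in terms of $Z_{k-1}$ and $Z_{k-3}$.
\end{proof}

\begin{proposition}\label{prop:vir}
The series $Z_{W^K}$ satisfies \eqref{eq:pde}.
\end{proposition}
\begin{proof}
Put $t_k=(2k-1)!!\Tr\Lambda^{-2k-1}$. By \eqref{eq:wick} and Propositions \ref{prop:pair} and \ref{prop:local}, $Z_{W^K}$ is the value at these $t_k$ of
\[
Z^K=\exp\sum_{g,n,d}\frac{\varepsilon^d}{n!}\int_{\Mb_{g,n}}K_d\prod_{i=1}^n\Big(\sum_kt_k\psi_i^k\Big).
\]
We use \eqref{eq:kmz} and the fact that $\psi_i$ and $\pi^*\psi_i$ agree after multiplication by all the auxiliary $\psi$-classes. Up to a factor independent of $t$, the series $Z^K$ is then the Witten--Kontsevich partition function with $t_k$ shifted by $(-1)^k(2k-1)!!\,\varepsilon^{k-1}$ for $k\ge2$.

Put $u_{2k+1}=t_k/(2k+1)!!$ and $D_a=\partial/\partial u_a$ for odd $a>0$, and let $D_a=0$ for $a<0$. For $m\ge-1$ let
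\[
L_m=\sum_aau_aD_{a+2m}+\frac12\sum_{a+b=2m}D_aD_b+\frac{\delta_{m,-1}}2u_1^2+\frac{\delta_{m,0}}8 .
\]
The Witten--Kontsevich function is annihilated by $L_m-D_{2m+3}$ \cite{K,DVV}. So $Z^K$ is annihilated by
\[
L_m+\sum_{k\ge1}(-1)^k\varepsilon^{k-1}D_{2m+2k+1}.
\]
Adding $\varepsilon$ times the next operator cancels the terms with $k\ge2$, and we obtain
\begin{equation}\label{eq:vir}
(L_m+\varepsilon L_{m+1}-D_{2m+3})Z^K=0,\qquad m\ge-1 .
\end{equation}

Now substitute $u_a=\frac1a\Tr\Lambda^{-a}$, so that $\partial_i=-\sum_a\lambda_i^{-a-1}D_a$. Then $L_{-1}=\mathcal B$. We claim that $\sum_{m\ge0}\lambda_i^{-2m-2}L_m=\mathcal A_i$. In the first term of $L_m$, an eigenvalue $\lambda_j$ with $j\ne i$ contributes a geometric series with sum
\[
\sum_a\frac{\lambda_j^{-a}-\lambda_j\lambda_i^{-a-1}}{\lambda_i^2-\lambda_j^2}\,D_a=\frac{\lambda_j(\partial_i-\partial_j)}{\lambda_i^2-\lambda_j^2}.
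\]
The eigenvalue $\lambda_i$ contributes $\sum_a\frac{a+1}2\lambda_i^{-a-2}D_a$, which together with the second term of $L_m$ gives $\frac12\partial_i^2$. This proves the claim. Multiplying \eqref{eq:vir} by $\lambda_i^{-2m-4}$ and summing over $m\ge-1$ gives \eqref{eq:pde}.
\end{proof}

\section{The unitary integral.}

\subsection{The Haar density.}
Let $w$ be the weight system that is given by \eqref{eq:w} on nodes, has $w(0;2j+3)=c_j$, and is zero on all other types.

Near the identity of $U(N)$ write $U=e^{i\theta}$ and use the coordinate $X=2\sin(\theta/2)$. By Weyl's integration formula, the Haar measure is a constant times $J(X)\,dX$, where
\[
J(X)=\prod_{a,b=1}^N\frac{\cos((\theta_a-\theta_b)/4)}{\cos((\theta_a+\theta_b)/4)}
\]
and the $\theta_a$ are the eigenvalues of $\theta$. For $x=2\sin(\theta/2)$ put $V(x)=\theta-\sin\theta$.

\begin{lemma}\label{lem:haar}
$F_w(X)=\varepsilon^{-3/2}\Tr V(\varepsilon^{1/2}X)+\log J(\varepsilon^{1/2}X)$.
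\end{lemma}
\begin{proof}
We have $\tan(\theta/2)=\frac x2(1-x^2/4)^{-1/2}=\sum_jc_j2^{-j-1}x^{2j+1}$ and $V'(x)=x\tan(\theta/2)$. This gives the terms of $F_w$ with one trace.

Let $\ell(x,x')$ be the logarithm of $\cos\frac{\theta-\theta'}4\big/\cos\frac{\theta+\theta'}4$. Then
\[
x\partial_x=2\tan(\theta/2)\,\partial_\theta,\qquad
\partial_\theta\ell=\frac{\sin(\theta'/2)}{2\cos(\theta/2)+2\cos(\theta'/2)} .
\]
Hence $(x\partial_x+x'\partial_{x'})\ell=\tan(\theta/2)\tan(\theta'/2)$, and
\[
\ell(x,x')=\sum_{i,j\ge0}\frac{c_ic_j\,2^{-i-j}}{8(i+j+1)}\,x^{2i+1}x'^{\,2j+1}.
\]
Summing over pairs of eigenvalues gives the terms of $F_w$ with two traces.
\end{proof}

\subsection{The Schwinger--Dyson equation.}

\begin{proposition}\label{prop:unitary}
The series $Z_w$ satisfies \eqref{eq:pde}.
\end{proposition}
\begin{proof}
Put $\mathsf Z(\Lambda,s)=\langle e^{s\Tr V(X)}J(X)\rangle_\Lambda$. By Lemma \ref{lem:haar}, $Z_w(\Lambda)=\mathsf Z(\Lambda/\varepsilon,\varepsilon^{-3/2})$. So it is enough to prove that
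\begin{equation}\label{eq:pdes}
\big(\partial_i+\mathcal A_i+s^2\lambda_i^{-2}(\mathcal A_i+\mathcal B)\big)\mathsf Z=0 .
\end{equation}
The homogeneous components of $\mathsf Z$ are polynomials in $s$. We may therefore assume that $s=\sqrt{-1}\,\nu$ with $\nu$ a nonnegative integer. Consider
\[
y(\Lambda)=e^{-\Tr\Lambda}\int_{U(N)}\det U^\nu\,
\exp\tfrac12\Tr\big((\Lambda-\nu)U+(\Lambda+\nu)U^{-1}\big)\,dU .
\]
Near $U=1$ the integrand, multiplied by $e^{-\Tr\Lambda}$, equals $\exp(-\frac12\Tr\Lambda X^2+s\Tr V(X))$. By Laplace's method, for large $\Lambda$ the function $y$ has the asymptotic expansion
\[
y\sim\mathrm{const}\cdot\Pi\,\mathsf Z,\qquad \Pi=\prod_{j,k=1}^N(\lambda_j+\lambda_k)^{-1/2}.
\]
The expansion may be differentiated termwise, since the derivatives of $y$ are integrals of the same kind.

\emph{Step 1.} Let $\Psi(M)=\int\det U^\nu e^{\Tr(MU+U^{-1})}dU$. Invariance of the Haar measure under left translations shows that the integral of $(N+\nu)U+UMU-1$ against this density is zero. The function $\Psi$ is invariant under conjugation. So at $M=\mathrm{diag}(m_j)$ the $(i,i)$ entry of this identity says that $\Psi$ is annihilated by
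\[
m_i\partial_{m_i}^2+(N+\nu)\partial_{m_i}+\sum_{j\ne i}\frac{m_j(\partial_{m_i}-\partial_{m_j})}{m_i-m_j}-1 .
\]
By invariance under right translations and analytic continuation,
\[
\Psi\Big(\frac{\Lambda^2-\nu^2}4\Big)=\mathrm{const}\cdot y(\Lambda)\prod_je^{\lambda_j}(\lambda_j+\nu)^{-\nu}.
\]

\emph{Step 2.} Put $\nabla_i=\lambda_i^{-1}\partial_i$ and $R_i=\sum_{k=1}^N(\lambda_i+\lambda_k)^{-1}$. Then $\partial_{m_i}=2\nabla_i$. Conjugation by the product in the last formula replaces $\nabla_i$ by $\nabla_i+(\lambda_i+\nu)^{-1}$. In the conjugated operator the terms of order zero are
\[
\frac{\lambda_i-\nu}{\lambda_i+\nu}\Big(1-\frac1{\lambda_i}\Big)+\frac{2(N+\nu)}{\lambda_i+\nu}
-\frac2{\lambda_i+\nu}\sum_{j\ne i}\frac{\lambda_j-\nu}{\lambda_i+\lambda_j}-1=2R_i .
\]
Thus $y$ is annihilated by
\[
(\lambda_i^2+s^2)\nabla_i^2+2(\lambda_i+N)\nabla_i+2\sum_{j\ne i}\frac{(\lambda_j^2+s^2)(\nabla_i-\nabla_j)}{\lambda_i^2-\lambda_j^2}+2R_i .
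\]
This operator equals
\begin{equation}\label{eq:opy}
2(\partial_i+R_i)+H_i+s^2\lambda_i^{-2}\Big(H_i-2\sum_j\nabla_j\Big),
\end{equation}
where
\[
H_i=\partial_i^2+\frac{\partial_i}{\lambda_i}+2\sum_{j\ne i}\frac{\lambda_i\partial_i-\lambda_j\partial_j}{\lambda_i^2-\lambda_j^2}.
\]

\emph{Step 3.} Conjugation by $\Pi$ replaces $\partial_j$ by $\partial_j-R_j$. It turns $\partial_i+R_i$ into $\partial_i$. Since $\sum_jR_j/\lambda_j=\frac12(\sum_j\lambda_j^{-1})^2$, it turns $-\sum_j\nabla_j$ into $\mathcal B$. We claim that it turns $H_i$ into $2\mathcal A_i$.

The terms of order one agree because $\lambda_i^{-1}-2R_i=-2\sum_{j\ne i}(\lambda_i+\lambda_j)^{-1}$. The term of order zero is
\[
R_i^2-\partial_iR_i-\frac{R_i}{\lambda_i}
-2\sum_{j\ne i}\sum_k\frac{\lambda_k}{(\lambda_i+\lambda_j)(\lambda_i+\lambda_k)(\lambda_j+\lambda_k)} .
\]
Put $R_i'=\sum_k(\lambda_i+\lambda_k)^{-2}$, so that $-\partial_iR_i=R'_i+\frac14\lambda_i^{-2}$. The double sum taken over all $j,k$ equals $\frac12R_i^2$, as one sees by symmetrizing in $j$ and $k$. Its part with $j=i$ equals $\frac12(R_i/\lambda_i-R'_i)$. So the term of order zero is $\frac14\lambda_i^{-2}$, which proves the claim.

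Hence conjugation by $\Pi$ turns \eqref{eq:opy} into twice the operator in \eqref{eq:pdes}.
\end{proof}

\section{The cycles representing $K_d$ and $\Theta_{g,n}$.}

\begin{theorem}\label{thm:main}
For all $g$, $n\ge1$ and $d$, the chain
\[
\sum_G\frac{[G]}{|\Aut G|}
\prod_{\substack{v\ \rm of\ type\\(0;\,2j+3)}}c_j
\prod_{\substack{v\ \rm of\ type\\(0;\,2i+1,\,2j+1)}}\frac{(2i+1)(2j+1)}{4(i+j+1)}\,c_ic_j
\]
is a cycle representing $\alpha_*(K_d\cap[\Mb_{g,n}])$. The sum is over the odd stable ribbon graphs of genus $g$ with $n$ numbered faces that have exactly $2(2g-2+n-d)$ ordinary vertices, all other vertices being nodes. In particular formula \eqref{eq:theta} holds.
\end{theorem}
\begin{proof}
By Propositions \ref{prop:vir} and \ref{prop:unitary} and Lemma \ref{lem:uniq}, we have $Z_{W^K}=Z_w$ for all $N$. By Proposition \ref{prop:sep}, $W^K=w$. So by Proposition \ref{prop:local} the class is represented by $C^d_{g,n}(w)$.

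Let $G$ occur in this chain and have $k$ ordinary vertices. Then \eqref{eq:genus} gives $|Edge(G)|=2g-2+n+k$, and \eqref{eq:dim} gives $|Edge(G)|=3(2g-2+n)-2d$. Hence $k=2(2g-2+n-d)$. For $d=2g-2+n$ there are only nodes, and $K_d=\Theta_{g,n}$ by \cite{CGG}.
\end{proof}

For $d>2g-2+n$ the sum is empty. This gives a direct reason for the vanishing of $K_d$ proved in \cite{CGG}, after projection to $\Mb'_{g,n}$.

Evaluating the $Q(N)$ cocycle on \eqref{eq:theta} gives the analogue for $\Theta_{g,n}$ of Kontsevich's main identity:
\begin{multline}\label{eq:main}
\sum_{\sum d_i=g-1}\int_{\Mb_{g,n}}\Theta_{g,n}\prod_{i=1}^n\frac{(2d_i-1)!!}{\lambda_i^{2d_i+1}}\psi_i^{d_i}\\
=\sum_G\frac1{|\Aut G|}\prod_v2w(0;a_v,b_v)\prod_e\frac1{\lambda_{i(e)}+\lambda_{j(e)}} .
\end{multline}

\subsection{Examples.}
For $(g,n)=(1,1)$ the only graph in \eqref{eq:theta} is an edge whose two ends meet at a node. It has two automorphisms and weight $\frac14$, so $\int\Theta_{1,1}=\frac18$.

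For $(g,n)=(1,2)$ there are three graphs. One consists of two edges joined at two nodes of type $(0;1,1)$. It contributes $\frac1{32\lambda_1\lambda_2}$ to \eqref{eq:main}. The other two consist of a loop with a tail, with the two cycles joined at a node of type $(0;3,1)$ and the tail lying in either face. Together they contribute
\[
\frac3{16}\cdot\frac1{\lambda_1+\lambda_2}\Big(\frac1{2\lambda_1}+\frac1{2\lambda_2}\Big)=\frac3{32\lambda_1\lambda_2}.
\]
The poles at $\lambda_1=-\lambda_2$ cancel, and $\int\Theta_{1,2}=\frac18$, as in \cite{N}.

Let $W_5$, $W_7$ and $W_{5,5}$ denote the Witten--Kontsevich cycles with the indicated non-trivalent vertices. For $d=1$ we have $K_1=3\kappa_1$, and the theorem says that $12\kappa_1$ is the sum of $W_5$ and the boundary divisor. This is the relation of \cite{AC,Mo}. For $d=2$, on the open moduli space, the theorem gives $K_2=\frac3{32}W_7+\frac1{16}W_{5,5}$. The known values $W_7=120\kappa_2$ and $W_{5,5}=72\kappa_1^2-348\kappa_2$ \cite{Mo} turn the right side into $\frac92\kappa_1^2-\frac{21}2\kappa_2$, in agreement with \eqref{eq:K}.

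\begin{thebibliography}{DFIZ}
\bibitem[Al]{Al} A. Alexandrov, \emph{Cut-and-join description of generalized Brezin--Gross--Witten model}, Adv. Theor. Math. Phys. 22 (2018).
\bibitem[AC]{AC} E. Arbarello, M. Cornalba, \emph{Combinatorial and algebro-geometric cohomology classes on the moduli spaces of curves}, J. Algebraic Geom. 5 (1996), 705--749.
\bibitem[B]{B} S. Barannikov, \emph{Supersymmetry and cohomology of graph complexes}, preprint HAL-00429963 (2009); arXiv (2018).
\bibitem[BG]{BG} E. Br\'ezin, D. Gross, \emph{The external field problem in the large $N$ limit of QCD}, Phys. Lett. B 97 (1980).
\bibitem[CGG]{CGG} N. Chidambaram, E. Garcia-Failde, A. Giacchetto, \emph{Relations on $\Mb_{g,n}$ and the negative $r$-spin Witten conjecture}, arXiv:2205.15621.
\bibitem[DFIZ]{DFIZ} P. Di Francesco, C. Itzykson, J.-B. Zuber, \emph{Polynomial averages in the Kontsevich model}, Comm. Math. Phys. 151 (1993).
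\bibitem[DVV]{DVV} R. Dijkgraaf, H. Verlinde, E. Verlinde, \emph{Loop equations and Virasoro constraints in non-perturbative two-dimensional quantum gravity}, Nuclear Phys. B 348 (1991).
\bibitem[GN]{GN} D. Gross, M. Newman, \emph{Unitary and Hermitian matrices in an external field II}, Nuclear Phys. B 380 (1992).
\bibitem[GW]{GW} D. Gross, E. Witten, \emph{Possible third-order phase transition in the large-$N$ lattice gauge theory}, Phys. Rev. D 21 (1980).
\bibitem[Ig]{Ig} K. Igusa, \emph{Combinatorial Miller--Morita--Mumford classes and Witten cycles}, Algebr. Geom. Topol. 4 (2004), 473--520.
\bibitem[IK]{IK} K. Igusa, M. Kleber, \emph{Increasing trees and Kontsevich cycles}, Geom. Topol. 8 (2004), 969--1012.
\bibitem[KMZ]{KMZ} R. Kaufmann, Yu. Manin, D. Zagier, \emph{Higher Weil--Petersson volumes of moduli spaces of stable $n$-pointed curves}, Comm. Math. Phys. 181 (1996).
\bibitem[KN]{KN} M. Kazarian, P. Norbury, \emph{Polynomial relations among kappa classes on the moduli space of curves}, Int. Math. Res. Not. (2024).
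\bibitem[K]{K} M. Kontsevich, \emph{Intersection theory on the moduli space of curves and the matrix Airy function}, Comm. Math. Phys. 147 (1992), 1--23.
\bibitem[Lo]{Lo} E. Looijenga, \emph{Cellular decompositions of compactified moduli spaces of pointed curves}, in: The moduli space of curves, Progr. Math. 129 (1995).
\bibitem[Mo]{Mo} G. Mondello, \emph{Combinatorial classes on $\Mb_{g,n}$ are tautological}, Int. Math. Res. Not. (2004); arXiv:math/0303207.
\bibitem[N]{N} P. Norbury, \emph{A new cohomology class on the moduli space of curves}, Geom. Topol. 27 (2023).
\bibitem[SW]{SW} D. Stanford, E. Witten, \emph{JT gravity and the ensembles of random matrix theory}, Adv. Theor. Math. Phys. 24 (2020).
\bibitem[YZ]{YZ} D. Yang, Q. Zhang, \emph{On the Hodge--BGW correspondence}, Commun. Number Theory Phys. 18 (2024).
\bibitem[Zv]{Zv} D. Zvonkine, \emph{Strebel differentials on stable curves and Kontsevich's proof of Witten's conjecture}, arXiv:math/0209071.
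\end{thebibliography}

\end{document}
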